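# Magnetic bottles on the Poincaré half-plane: the optimal remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $-\Delta_A$ be a magnetic Laplacian on the hyperbolic plane whose magnetic intensity $b$ tends to infinity and satisfies $|\nabla b|\le C_0(b+1)$. We prove that its eigenvalue counting function lies between the values of the magnetic Weyl term at the energies $\lambda\pm C\lambda^\theta$, where $\theta=(3C_0+1)/(4C_0+2)$. This exponent is the best possible for every $C_0$.

*Keywords:* spectral asymptotics, magnetic bottles, hyperbolic plane, Landau levels, Toeplitz operators.

## 1 Introduction

This paper determines the accuracy of the magnetic Weyl formula for magnetic bottles on the hyperbolic plane $\mathbb H$. The formula compares the number $N(\lambda)$ of eigenvalues below $\lambda$ with the integral $W(\lambda)$ of the Landau density of states, the field being frozen at each point.

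The formula is due to Colin de Verdière [2] in Euclidean space. Morame and Truc proved it on $\mathbb H$ in [7], and then, with the same errors, on geometrically finite surfaces of infinite area in [8]. For $\delta\in\,]1/3,2/5[$, their bounds shift the energy by $C\lambda^{2-3\delta}$, an exponent always above $4/5$. They also multiply the density by $1\pm C(b+1)^{-(2-5\delta)/2}$. To our knowledge these are the best bounds available for this class of fields.

Under the hypotheses of [7], we remove the second error and reduce the first to $C\lambda^\theta$, with an explicit $\theta\in\,]1/2,3/4[$. We also show that $\theta$ cannot be lowered.

In the local semiclassical setting, Ivrii [5] obtains much smaller remainders under a non-degeneracy condition and slightly more than $C^2$ regularity. Without non-degeneracy, his two-dimensional remainder has the size of a whole Landau level. Here only one derivative of the field is controlled, and the field may be constant on large sets.

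Our method removes the Landau levels one at a time, using the equivalence of $D^*D$ and $DD^*$ off their kernels. Iwatsuka [6] iterated this equivalence to locate the essential spectrum, and its weighted form is the Laplace transformation studied by Novikov and Veselov [9]. Rozenblum and Tashchiyan [10] and Charles [1] use ladder operators to reduce a fixed Landau level to Toeplitz operators. We need such a reduction for almost $\lambda^{1/4}$ levels at once, with no loss of derivatives. We also borrow weighted $\bar\partial$-estimates of the kind found in Delin [3], the peak section method of Tian [13], and the Fourier Tauberian argument as in Safarov [11]. The versions we use are proved below.

We now fix the framework. The half-plane $\mathbb H=\mathbb R\times]0,+\infty[$ carries the metric $y^{-2}(dx^2+dy^2)$ and the area $dm=y^{-2}dx\,dy$. Gradients, integrals and $L^2$ norms refer to this metric unless otherwise stated. For a real one-form $A=A_1dx+A_2dy$ of class $C^2$, put
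$$-\Delta_A=(id+A)^*(id+A),\qquad q_A(u)=\|(id+A)u\|^2,$$
$$\tilde b=y^2(\partial_xA_2-\partial_yA_1),\qquad b=|\tilde b| .$$
The operator is essentially self-adjoint on $C_0^\infty(\mathbb H)$, see [12].

The *index* of a quadratic form is the supremum of the dimensions of the subspaces on which it is negative definite. Positive constants $C,c$ may change from line to line. Inequalities involving gradients of Lipschitz functions hold almost everywhere.

## 2 Constant fields and factorization on the hyperbolic plane

For any real one-form $\eta$,
$$\big|\sqrt{q_{A+\eta}(u)}-\sqrt{q_A(u)}\big|\le\big\|\,|\eta|\,u\big\| .\tag{2.1}$$
By min-max, adding $\eta$ moves the square root of each eigenvalue by at most $\sup|\eta|$. The form $dx/y$ has norm $1$ and field $1$. Thus adding a constant to $\tilde b$ moves an eigenvalue of size $\lambda$ by $O(\sqrt\lambda)$.

Put $\nabla_x=\partial_x-iA_1$, $\nabla_y=\partial_y-iA_2$, and
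$$D=y(\nabla_x+i\nabla_y),\qquad \bar D=y(\nabla_x-i\nabla_y).$$
Since $[\nabla_x,\nabla_y]=-i\tilde b/y^2$, integration by parts gives, on $C_0^\infty(\mathbb H)$,
$$\|Du\|^2=q_A(u)-\int\tilde b|u|^2,\qquad \|\bar Du\|^2=\|Du\|^2+2\int\tilde b|u|^2,\qquad D^*=-\bar D-i .\tag{2.2}$$
For real $\phi$, the commutators of $D$, $\bar D$ and $D^*$ with $\phi$ are multiplications by functions of modulus $|\nabla\phi|$.

We use the same letters for the closures. As $\mathbb H$ is complete, cut-off and mollification show that their domains are the maximal ones.

## 3 The Weyl term of a magnetic bottle

From now on we assume, as in [7], that
$$b\to+\infty\ \text{ at infinity},\qquad |\nabla\tilde b|\le C_0(b+1).\tag{3.1}$$
Then $-\Delta_A$ has compact resolvent [7, Theorem 3.1]. Let $N(\lambda)$ be the number of its eigenvalues in $]-\infty,\lambda[$, and put $\kappa=1/C_0$.

The Landau density of states is
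$$\mathcal N(\lambda,\beta)=\frac\beta{2\pi}\,\#\{k\ge0:(2k+1)\beta<\lambda\}\quad(\beta>0),\qquad \mathcal N(\lambda,0)=\frac{\lambda_+}{4\pi}.$$
The value at $\beta=0$ is the limit as $\beta\to 0$, as in [8]. One has
$$\Big|\mathcal N(\lambda,\beta)-\frac{\lambda_+}{4\pi}\Big|\le\frac\beta{4\pi}.\tag{3.2}$$
Define
$$W(\lambda)=\int\mathcal N(\lambda,b),\qquad \omega(\mu)=\int_{b<\mu}1,$$
$$F(\mu)=\frac1{2\pi}\int_{b<\mu}b,\qquad G_K(\lambda)=\frac1{4\pi}\int(\lambda-2Kb)_+ .$$
For $\beta<\lambda$ we have $\lambda/6\pi\le\mathcal N(\lambda,\beta)\le\lambda/2\pi$, so $W(\lambda)\asymp\lambda\,\omega(\lambda)$. Separating the first $K$ levels and applying (3.2) to $\mathcal N(\lambda-2Kb,b)$ gives
$$\Big|W(\lambda)-\sum_{k=0}^{K-1}F\Big(\frac\lambda{2k+1}\Big)-G_K(\lambda)\Big|\le\frac\lambda K\,\omega\Big(\frac\lambda{2K}\Big).\tag{3.3}$$

The next lemma, which reflects the hyperbolic geometry, converts errors in the density into shifts of the energy.

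**Lemma 3.1.** *For $0\le\mu\le\mu'$,*
$$\omega(\mu)\le\Big(\frac{1+\mu}{1+\mu'}\Big)^\kappa\omega(\mu').\tag{3.4}$$
*For $\mu\ge1$ and $0\le h\le\mu/2$,*
$$F(\mu)-F(\mu-h)\ge c\,h\,\omega(\mu).\tag{3.5}$$

**Proof.** The map $(x,y)\mapsto(x,e^{-t}y)$ moves each point a distance $t$ and multiplies areas by $e^t$. The function $\log(1+b)$ is $C_0$-Lipschitz. So for $t=\kappa\log\frac{1+\mu'}{1+\mu}$ the map sends $\{b<\mu\}$ into $\{b<\mu'\}$, which proves (3.4).

The left side of (3.5) is at least $\frac\mu{4\pi}(\omega(\mu)-\omega(\mu-h))$, so (3.5) follows from (3.4). ∎

## 4 Spectral asymptotics with optimal remainder

### 4.1 The main theorem

**Theorem 4.1.** *Assume (3.1), and let*
$$\theta=\frac{3C_0+1}{4C_0+2}.$$
*There is $C>0$ such that, for all large $\lambda$,*
$$W(\lambda-C\lambda^\theta)\ \le\ N(\lambda)\ \le\ W(\lambda+C\lambda^\theta).\tag{4.1}$$

As $\theta<3/4$, this implies the large-$\lambda$ bounds of [7, Theorem 4.1] for every $\delta$. The term $-1/4$ which appears there is absorbed by the shift.

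Theorem 4.1 follows from an estimate which treats each level separately.

**Theorem 4.2.** *Assume (3.1). There is $C>0$ such that, for all large $\lambda$ and all integers $1\le K\le\lambda^{1/4}/\log\lambda$,*
$$\sum_{k=0}^{K-1}F\Big(\frac\lambda{2k+1}-C\sqrt\lambda\Big)-CR\ \le\ N(\lambda)-G_K(\lambda)\ \le\ \sum_{k=0}^{K-1}F\Big(\frac\lambda{2k+1}+C\sqrt\lambda\Big)+CR,$$
*where $R=\frac\lambda K\,\omega\big(\frac\lambda K\big)$.*

To obtain $N\sim W$, Morame and Truc assume that
$$\omega((1+t)\mu)-\omega(\mu)\le C_1t\,\omega(\mu)\qquad(\mu>C_1,\ 0<t<1).\tag{4.2}$$
Let $a>0$ be such that
$$\omega(\mu/t)\le Ct^{-a}\omega(\mu)\qquad(1\le t\le\mu).\tag{4.3}$$
By (3.4), one can always take $a=1/C_0$.

**Corollary 4.3.** *Under (3.1), (4.2) and (4.3),*
$$\frac{N(\lambda)}{W(\lambda)}-1=\begin{cases}O(\lambda^{-1/2})&\text{if }a>1,\\[2pt] O\big((\lambda^{-1/4}\log\lambda)^{1+a}\big)&\text{if }a\le1.\end{cases}$$

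In particular, under (4.2) the relative error is always $o(\lambda^{-1/4})$. Balancing the two errors of [7] gives at best $O(\lambda^{-1/11})$.

**Theorem 4.4.**

*(i) For every $C_0>0$ there are a smooth $A$ satisfying (3.1) and a constant $c>0$ such that (4.1), with $C=c$, fails for arbitrarily large $\lambda$.*

*(ii) For every $a>1$ there is a smooth $A$ satisfying the hypotheses of Corollary 4.3 for which $N/W-1$ is not $o(\lambda^{-1/2})$.*

We do not claim that the corollary is optimal for $a\le1$.

After two transformations, we count the eigenvalues of a Toeplitz operator on $\ker D$. We then show that each of the first $K$ levels contributes a copy of this operator, and we estimate the remaining levels together.

### 4.2 Technical transformations

#### 4.2.1 Shift of the field

The sign of $\tilde b$ is constant outside a large disc. After the reflection $x\mapsto-x$ if necessary, it is positive there. Fix $c_0$ so large that $B=\tilde b+c_0$ satisfies $B\ge b+1$ and $B\ge100(1+C_0)^2$. Then
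$$0\le B-b\le c_0,\qquad|\nabla B|\le C_0B\le\tfrac1{10}B^{3/2}.\tag{4.4}$$

Until the end of §4.4, the objects $q$, $D$, $\bar D$ refer to the potential $A'=A+c_0\,dx/y$, whose field is $B$. The functions $N,W,\omega,F,G_K$ keep their original meaning.

By (2.2), the domain of $q$ is
$$\mathcal Q=\operatorname{Dom}D^*=\{u\in\operatorname{Dom}D:\sqrt B\,u\in L^2\}.$$
It embeds compactly in $L^2$, and
$$\|D^*v\|\ge\|\sqrt{2B}\,v\|-\|v\|\ge1.3\,\|\sqrt B\,v\|.\tag{4.5}$$
Thus $D^*$ is injective, with closed range $\mathcal K^\perp$, where $\mathcal K=\ker D$.

If $\phi$ is real and bounded, with $|\nabla\phi|\le C\sqrt B$, then $\phi\mathcal Q\subset\mathcal Q$ and
$$|\langle\phi u,D^*v\rangle|\le\int\big(|\phi||Du|+|\nabla\phi||u|\big)|v|\qquad(u\in\operatorname{Dom}D,\ v\in\mathcal Q).\tag{4.6}$$

#### 4.2.2 Local gauge

Fix $p\in\mathbb H$. After a translation and a dilation we may take $p=(0,1)$. Put
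$$\beta=B(p),\qquad z=x+i(y-1),\qquad\zeta=\sqrt\beta\,z,\qquad L=\beta^{1/8}.$$
On $|\zeta|\le L$ we have $B/(\beta y^2)=1+g(\zeta)$, where $g\in C^1$ and $|g|\le C\beta^{-1/2}|\zeta|$. Define
$$\psi(\zeta)=\frac1{2\pi}\int_{|\xi|<L}k(\zeta,\xi)g(\xi)\,d^2\xi ,$$
with $k=\log|\zeta-\xi|$ for $|\xi|<1$, and
$$k=\log|1-\zeta/\xi|+\operatorname{Re}\sum_{n=1}^3\frac{(\zeta/\xi)^n}{n}\qquad\text{for }|\xi|\ge1.$$
Then $\Delta_\zeta\psi=g$ in the disc. For $|\xi|\ge\max(1,2|\zeta|)$ we have $|k|\le C|\zeta/\xi|^4$. Estimating each term of $k$ separately on the remaining set, we get
$$|\psi(\zeta)|\le C\beta^{-1/2}(1+|\zeta|)^4\le C'\qquad(|\zeta|\le L).\tag{4.7}$$

Let $\varphi=|\zeta|^2/4+\psi$. Its Euclidean Laplacian in $z$ is $B/y^2$. Hence on the disc $A'=-\varphi_y\,dx+\varphi_x\,dy+d\vartheta$ for some real $\vartheta$, and
$$D=2y\,e^{i\vartheta-\varphi}\,\partial_{\bar z}\,e^{\varphi-i\vartheta},\qquad D^*=-2y^2e^{i\vartheta+\varphi}\,\partial_z\,e^{-\varphi-i\vartheta}y^{-1}.\tag{4.8}$$
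The Cauchy–Pompeiu formula on $U_p=\{|\zeta|<1\}$ now gives, uniformly in $p$,
$$|u(p)|\le C\Big(\beta^{1/2}\|u\|_{L^2(U_p)}+\beta^{-1/2}\sup_{U_p}|Du|\Big).\tag{4.9}$$
The same estimate holds with $D^*$ in place of $D$.

### 4.3 Technical lemmas

#### 4.3.1 Weighted estimates

Call a positive locally Lipschitz function $w$ *slow* if $|\nabla w|\le\frac1{10}\sqrt B\,w$. By (4.4), $B^s$ is slow for $|s|\le1$.

Let $P$ be slow, with $P$ and $1/P$ bounded. The orthogonal complement of $\mathcal K$ in $L^2(P\,dm)$ is $X_P=P^{-1}\mathcal K^\perp$. So each $u\in L^2$ has a unique decomposition
$$u=u_0+u_1,\qquad u_0\in\mathcal K,\quad Pu_1=D^*v,\quad v\in\mathcal Q.\tag{4.10}$$

**Lemma 4.5.** *For every slow $w$:*

*(a) $\|wP^{-1}\sqrt B\,v\|\le\|wu_1\|$;*

*(b) $\|wu_1\|\le2\|wB^{-1/2}Du\|$, if $u\in\operatorname{Dom}D$;*

*(c) $\|wu_0\|^2+\|wu_1\|^2\le2\|wu\|^2$.*

*In particular, $u\in\mathcal Q$ implies $u_0,u_1\in\mathcal Q$.*

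**Proof.** By monotone convergence we may replace $w$ by $\min(w,n)$, so assume $w$ is bounded. Applying (4.5) to $wP^{-1}v$ gives
$$1.3\,\|wP^{-1}\sqrt Bv\|\le\|wu_1\|+0.2\,\|wP^{-1}\sqrt Bv\|,$$
whence (a).

For $f\in\operatorname{Dom}D$, use (4.6) with $\phi=w^2/P$, and then (a):
$$|\langle w^2f,u_1\rangle|\le\big(\|wB^{-1/2}Df\|+0.3\,\|wf\|\big)\|wu_1\|.$$
Taking $f=u_1$ gives (b), and taking $f=u_0$ gives (c). The last assertion is the case $w=\sqrt B$. ∎

#### 4.3.2 The lowest Landau level

In this subsection $P=1$. Let $\rho(p)=\sup\{|u(p)|^2:u\in\mathcal K,\ \|u\|=1\}$. Then $\rho=\sum_j|u_j|^2$ for any orthonormal basis $(u_j)$ of $\mathcal K$.

**Lemma 4.6.** $\ |\rho-B/2\pi|\le C\sqrt B$.

**Proof.** By (4.9), $\rho\le CB$, so we may suppose that $\beta=B(p)$ is large. By (4.7), on $|\zeta|<L$ the measure $e^{-2\varphi}dm$ lies between the two radial measures
$$\beta^{-1}\exp\big(-|\zeta|^2/2\pm C\beta^{-1/2}(1+|\zeta|)^4\big)\,d^2\zeta .$$
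Both have mass $2\pi\beta^{-1}(1+O(\beta^{-1/2}))$.

By (4.8), any $u\in\mathcal K$ equals $e^{i\vartheta-\varphi}f$ on this disc, with $f$ holomorphic. The mean value inequality for $|f|^2$ gives the upper bound for $\rho(p)$.

For the lower bound take $u=\sqrt\beta\,\chi(\zeta/L)e^{i\vartheta-\varphi}$, where $\chi$ is a cut-off in the unit disc equal to $1$ near $0$. Then
$$\|u\|^2=2\pi+O(\beta^{-1/2}),\qquad|u(p)|=\sqrt\beta+O(1),\qquad\|Du\|=O(\beta^{-1/2}).$$
Lemma 4.5(b) gives $\|u_1\|=O(\beta^{-1/2})$. As $Du_1=0$ on $U_p$, (4.9) gives $u_1(p)=O(1)$. Hence $|u_0(p)|^2/\|u_0\|^2\ge\beta/2\pi-C\sqrt\beta$. ∎

The form $\int B|u|^2$ coincides with $q$ on $\mathcal K\cap\mathcal Q$, which is dense in $\mathcal K$ by Lemma 4.5. It defines a self-adjoint Toeplitz operator $T$ in $\mathcal K$, with compact resolvent. Let $N_T(\mu)$ count its eigenvalues below $\mu$.

**Proposition 4.7.** *For large $\mu$,*
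$$F(\mu-C\sqrt\mu)\le N_T(\mu)\le F(\mu+C\sqrt\mu).$$

**Proof.** Let $(e_j)$ be an orthonormal eigenbasis of $T$, with eigenvalues $t_j$, and put $g_j=(B-t_j)e_j$.

*Step 1: $g_j\in L^2$.* Let $f=\min(B,n)e_j$, decomposed as in (4.10). The eigenvalue equation gives $\int g_j\bar f_0=0$. Also $|Df|\le C_0|f|$. By Lemma 4.5(b) with $w=\sqrt B$,
$$\|f\|^2-t_j\|f\|\le\int g_j\bar f=\int g_j\bar f_1\le2C_0\|B^{-1/2}g_j\|\,\|f\|.$$
Letting $n\to\infty$ shows that $Be_j\in L^2$. Thus $g_j\in\mathcal K^\perp$, and $g_j=D^*v_j$ for some $v_j\in\mathcal Q$.

*Step 2: pointwise bounds.* Form the finite sums $u=\sum c_je_j$, $g=\sum c_jg_j$, $v=\sum c_jv_j$, with $\sum|c_j|^2=1$. Then $Dg=[D,B]u$, so $|Dg|\le C_0B|u|$. Lemma 4.5 with $w=B^{-1/2}$ gives
$$\|v\|\le\|B^{-1/2}g\|\le2C_0.$$
Applying (4.9) successively to $u$, $g$ and $v$ yields $|u|\le C\sqrt B$, $|g|\le CB$ and $|v|\le C\sqrt B$. Since the $c_j$ are arbitrary,
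$$\sum|e_j|^2\le CB,\qquad\sum|g_j|^2\le CB^2,\qquad\sum|v_j|^2\le CB.\tag{4.11}$$

*Step 3: counting.* Let $h=M\sqrt\mu\le\mu/4$, where $M$ is a large constant. Put
$$\Sigma=\{\mu+h\le B<\mu+2h\},\qquad\phi=\min\big(1,(B-\mu-h)_+/h\big).$$
For $t_j<\mu$, (4.6) gives
$$h\int_{B\ge\mu+2h}|e_j|^2\le\langle\phi e_j,g_j\rangle\le\frac{C\mu}h\int_\Sigma|e_j||v_j|.$$
On $\Sigma$ we also have $|e_j|\le|g_j|/h$. Summing with (4.11), we find
$$\sum_{t_j<\mu}\int_{B\ge\mu+h}|e_j|^2\le CM^{-2}\mu\,|\Sigma|.$$
Here $C$ does not depend on $M$. By Lemma 4.6, the right side is at most $\int_\Sigma\rho$ once $M$ is large. Therefore $N_T(\mu)\le\int_{B<\mu+2h}\rho$.

Repeat the argument for $t_j\ge\mu$, with $\Sigma'=\{\mu-2h\le B<\mu-h\}$ and $\phi=-\min(1,(\mu-h-B)_+/h)$. It gives
$$\sum_{t_j\ge\mu}\int_{B<\mu-h}|e_j|^2\le\int_{\Sigma'}\rho .$$
Hence
$$N_T(\mu)\ge\sum_{t_j<\mu}\int_{B<\mu-h}|e_j|^2\ge\int_{B<\mu-2h}\rho.$$

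Put $\mu_+=\mu+2h$ and $\mu_-=\mu-2h-c_0$. By (4.4) and Lemma 4.6,
$$F(\mu_-)-C\sqrt\mu\,\omega(\mu_-)\le N_T(\mu)\le F(\mu_+)+C\sqrt\mu\,\omega(\mu_+).$$
By (3.5), the error terms are absorbed by a further shift of size $O(\sqrt\mu)$. ∎

#### 4.3.3 Removing one Landau level

For a real continuous function $V$ with $V/B$ bounded, put
$$Q_V(u)=\|Du\|^2-\int V|u|^2 .$$
Let $\nu(V)$ be its index on $\mathcal Q$, and $\nu_0(V)$ its index on $\mathcal K\cap\mathcal Q$. Both are nondecreasing in $V$.

Let $\lambda$ be large and $1\le K\le\lambda^{1/4}/\log\lambda$. For $0\le j\le K$ set
$$\mu_j=\frac\lambda{2j+1},\qquad V_j=\lambda-(2j+1)B,\qquad E_j=\sqrt\lambda+\frac\lambda{\sqrt{|V_j|+\mu_j}} .$$
All estimates below are uniform in $j$ and $K$.

The first lemma shows that the values of the potential in the forbidden region hardly matter.

**Lemma 4.8.** *Suppose that $U\le U'$ on $\{V_j>-\mu_j\}$ and that $U\le-\sqrt\lambda$ on $\{V_j\le-\mu_j/2\}$. Then $\nu(U)\le\nu(U'+\sqrt\lambda)$.*

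**Proof.** Take fixed smooth functions $\chi_1,\chi_2$ of $V_j/\mu_j$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=0$ where $V_j\le-\mu_j$ and $\chi_2=0$ where $V_j\ge-\mu_j/2$. In the transition region $|\nabla V_j|\le2C_0\lambda$, so
$$|\nabla\chi_1|^2+|\nabla\chi_2|^2\le C(2j+1)^2\le\sqrt\lambda.$$
The identity $\sum_i|D(\chi_iu)|^2=|Du|^2+\sum_i|\nabla\chi_i|^2|u|^2$ then gives
$$Q_U(u)\ge Q_{U+\sqrt\lambda}(\chi_1u)+Q_{U+\sqrt\lambda}(\chi_2u)\ge Q_{U'+\sqrt\lambda}(\chi_1u).$$
So $u\mapsto\chi_1u$ maps negative subspaces injectively to negative subspaces. ∎

**Proposition 4.9.** *There is $C_*$ such that the following holds for large $\lambda$. Let $0\le j<K$, and let $\tau$ be a real locally Lipschitz function with*
$$|\tau|\le\mu_j/100,\qquad|\nabla\tau|\le(2j+1)B.\tag{4.12}$$
*Then*
$$\nu(V_j+\tau-C_*E_j)\le\nu_0(V_j+\tau)+\nu(V_{j+1}+\tau+C_*E_j),\tag{4.13}$$
$$\nu(V_j+\tau+C_*E_j)\ge\nu_0(V_j+\tau)+\nu(V_{j+1}+\tau-C_*E_j).\tag{4.14}$$

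**Proof.** Write $\mu=\mu_j$ and
$$V=V_j+\tau,\qquad P=\max(V,\mu/20),\qquad Z=P-V,\qquad\varepsilon=\lambda P^{-3/2}.$$
Then $\mu/20\le P\le2\lambda$, $\varepsilon\le C\lambda^{-1/8}$, $\varepsilon P=o(\mu)$ and $|\nabla V|\le C\lambda B/\mu$.

Where $V>\mu/20$ we have $B<\mu$, and elsewhere $P$ is constant. Hence
$$|\nabla\log P|\le C\lambda/P,\qquad|\nabla\log P|\le C\lambda^{-1/8}\sqrt B.\tag{4.15}$$
Where $V\le\mu/20$ we have $B\ge\mu/2$, and elsewhere $Z=0$. Hence
$$P\,|\nabla(V/P)|=|\nabla Z|\le C\varepsilon B^{3/2}.\tag{4.16}$$
It follows that $P$ and $(\varepsilon B)^{1/2}$ are slow for large $\lambda$. So is $(Z+M\varepsilon B)^{1/2}$ for a large fixed $M$, since
$$|\nabla\log(Z+M\varepsilon B)|\le\big(C/M+\tfrac1{10}+o(1)\big)\sqrt B .$$

*Step 1: decoupling.* Decompose $u\in\mathcal Q$ by (4.10), with this weight $P$. Apply (4.6) to $u_0$ and $v$ with $\phi=\max(V/P,-n)$, and let $n\to\infty$. By (4.16) and Lemma 4.5(a),(c) with $w=(\varepsilon B)^{1/2}$,
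$$\Big|\int Vu_0\bar u_1\Big|\le C\int\varepsilon B\,|u_0|\,P^{-1}\sqrt B\,|v|\le C\int\varepsilon B|u|^2 .$$
This is the only cross term in $Q_V(u_0+u_1)$. If $\nu_1$ denotes the index of $Q_V$ on $X_P\cap\mathcal Q$, we obtain
$$\nu(V-C\varepsilon B)\le\nu_0(V)+\nu_1\le\nu(V+C\varepsilon B).\tag{4.17}$$

*Step 2: passing from $D$ to $D^*$.* Put $\gamma=1+4Z/B+4M\varepsilon$, a bounded function. Lemma 4.5(b) with $w^2=Z+M\varepsilon B$ gives, on $X_P\cap\mathcal Q$,
$$Q_P(u_1)\le Q_V(u_1)\le\int\big(\gamma|Du_1|^2-P|u_1|^2\big).$$
The same lemma with $w=\sqrt B$ shows that $X_P\cap\mathcal Q=X_P\cap\operatorname{Dom}D$.

For $\Gamma=1$ or $\Gamma=\gamma$, consider the closed operator $J=\Gamma^{1/2}DP^{-1/2}$. Its adjoint is injective, and $(\ker J)^\perp=P^{1/2}X_P$. By polar decomposition, the restriction of $J^*J$ to this subspace is unitarily equivalent to $JJ^*$. Comparing their spectral subspaces for $[0,1[$, we get
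$$\nu^*(\gamma)\le\nu_1\le\nu^*(1),$$
where $\nu^*(\Gamma)$ is the index on $\mathcal Q$ of $\int\big(P^{-1}|D^*v|^2-\Gamma^{-1}|v|^2\big)$.

*Step 3: removing the weight.* Put $h_\pm=(1+\varepsilon)^{\pm1/2}P^{-1/2}$ and $f_\pm=h_\pm v$. Multiplication by $h_\pm$ is a bijection of $\mathcal Q$. By (2.2) and (4.15),
$$|\bar Df_\pm+h_\pm D^*v|\le C(\lambda/P)\,|f_\pm| .$$
Use $|s+t|^2\le(1+\varepsilon)(|s|^2+\varepsilon^{-1}|t|^2)$ and the identity $\varepsilon^{-1}(\lambda/P)^2=\varepsilon P$. This gives, pointwise,
$$|\bar Df_-|^2-C\varepsilon P|f_-|^2\le P^{-1}|D^*v|^2\le|\bar Df_+|^2+C\varepsilon P|f_+|^2 .$$
Now $|v|^2=(1+\varepsilon)^{\mp1}P|f_\pm|^2$, and $\|\bar Df\|^2=\|Df\|^2+2\int B|f|^2$. Therefore
$$\nu(P/\gamma-2B-C\varepsilon P)\le\nu_1\le\nu(P-2B+C\varepsilon P).\tag{4.18}$$

*Step 4: conclusion.* On $\{V_j>-\mu\}$ we have $B\le2\mu$ and $P\ge c(|V_j|+\mu)$, so $\varepsilon(P+B)\le CE_j$. On $\{V_j\le-\mu/2\}$ we have $B\le3|V_j|$, so $V+C\varepsilon B\le-\sqrt\lambda$. Lemma 4.8 thus turns (4.17) into
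$$\nu(V-CE_j)\le\nu_0(V)+\nu_1\le\nu(V+CE_j).$$

Next, $V_j=2\mu_{j+1}+\frac{2j+1}{2j+3}V_{j+1}$ and $\mu_{j+1}\ge\mu/3$. So on $\{V_{j+1}>-\mu_{j+1}\}$ we have $V_j\ge\mu/3$. There $P=V$, $P/\gamma\ge V-C\varepsilon P$ and $\varepsilon P\le CE_j$.

On $\{V_{j+1}\le-\mu_{j+1}/2\}$ we have $B\ge\mu/3$, so $V-2B\le P-2B\le-\mu/7$, while $\varepsilon P=o(\mu)$. Lemma 4.8, at the index $j+1$, turns (4.18) into
$$\nu(V-2B-CE_j)\le\nu_1\le\nu(V-2B+CE_j).$$
Since $V-2B=V_{j+1}+\tau$, the proposition follows. ∎

The errors $E_j$ can be accumulated without violating (4.12).

**Lemma 4.10.** *Let $\Theta_j=\sqrt\lambda+\sum_{i<j}E_i$. For $0\le j\le K$,*
$$\Theta_j\le C(j+1)\sqrt\lambda,\qquad|\nabla\Theta_j|\le C\lambda^{-1/8}jB .$$

**Proof.** Fix a point and consider $S_s=\sum_{i<j}(|V_i|+\mu_i)^{-s}$ for $s=1/2$ and $s=3/2$. The indices with $|V_i|\ge\lambda/2$ contribute at most $Cj\lambda^{-s}$.

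For any other index, $\lambda/2<(2i+1)B<3\lambda/2$, so $B\ge\lambda/4j$ and $\mu_i\ge2B/3$. The $V_i$ form an arithmetic progression of step $2B$. Hence these indices contribute at most
$$CB^{-s}\sum_{n=1}^jn^{-s}\le C(j/\lambda)^s\sum_{n=1}^jn^{-s}.$$
Thus $S_{1/2}\le Cj\lambda^{-1/2}$ and $S_{3/2}\le C(j/\lambda)^{3/2}$. To conclude, use $\Theta_j=(j+1)\sqrt\lambda+\lambda S_{1/2}$, the bound $|\nabla\Theta_j|\le C\lambda jB\,S_{3/2}$, and $j\le\lambda^{1/4}$. ∎

#### 4.3.4 The remaining levels

**Lemma 4.11.** *If $t$ is a constant with $t=O(K\sqrt\lambda)$, then $\nu(V_K+t)=G_K(\lambda)+O(R)$.*

**Proof.** The form in question is
$$\int\big(|\nabla_xu|^2+|\nabla_yu|^2-U|u|^2\big)\,dx\,dy,\qquad U=(\lambda+t-2KB)/y^2 .$$
Let $l=1/\lceil\lambda^{1/4}\rceil$. Tile each strip $2^n\le y\le2^{n+1}$, $n\in\mathbb Z$, by Euclidean squares of side $2^nl$. Then $\nu(V_K+t)$ lies between the sums of the Dirichlet and of the Neumann indices of the squares.

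Unless $B<\lambda/K$ throughout a square $S$, both $U$ and $\lambda-2Kb$ are negative on $S$, by (4.4). Such a square contributes neither to these sums nor to $G_K$. The other squares have total hyperbolic area at most $\omega(\lambda/K)$.

Consider one of the latter. After a dilation it has side $l$ and lies in $1\le y\le2$. Let $U_S$ and $\beta_S$ be the values of $U$ and $B/y^2$ at its centre. Since $\lambda l+K\sqrt\lambda=O(\lambda/K)$, both $U$ and $(\lambda-2Kb)/y^2$ equal $U_S+O(\lambda/K)$ on $S$.

Moreover $B/y^2=\beta_S+O(l\lambda/K)$. In the radial gauge, the potential therefore differs from that of the constant Euclidean field $\beta_S$ by $O(l^2\lambda/K)=O(\sqrt\lambda/K)$. By the Euclidean form of (2.1), this moves eigenvalues of size $O(\lambda)$ by $O(\lambda/K)$.

Lemma A.1, with $\Lambda=C\lambda$, now shows that both indices of $S$ equal
$$\frac1{4\pi}\int_S(\lambda-2Kb)_+\,dm+O\big(l^2\lambda/K+l\sqrt\lambda\log\lambda\big).$$
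As $K\le\lambda^{1/4}/\log\lambda$, the error is $O(l^2\lambda/K)$. The hyperbolic area of $S$ is comparable to $l^2$, so summation over the squares proves the lemma. ∎

### 4.4 Lower bound and upper bound for $N(\lambda)$

**Proof of Theorem 4.2.** By Section 2, after enlarging $C_*$,
$$\nu(V_0-2C_*\Theta_0)\le N(\lambda)\le\nu(V_0+2C_*\Theta_0).$$
For $j<K$ put $\tau_j=C_*(\Theta_j+\Theta_{j+1})$. By Lemma 4.10, $\tau_j\le C(2j+1)\sqrt\lambda=o(\mu_j)$, and $\pm\tau_j$ satisfy (4.12) for large $\lambda$.

Apply (4.14) with $\tau=-\tau_j$ and (4.13) with $\tau=\tau_j$:
$$\nu(V_j-2C_*\Theta_j)\ge N_T(\mu_j-C\sqrt\lambda)+\nu(V_{j+1}-2C_*\Theta_{j+1}),$$
$$\nu(V_j+2C_*\Theta_j)\le N_T(\mu_j+C\sqrt\lambda)+\nu(V_{j+1}+2C_*\Theta_{j+1}).$$
Here we used that $\nu_0(V_j+(2j+1)s)=N_T(\mu_j+s)$ for constant $s$.

Chain these inequalities for $j=0,\dots,K-1$. Proposition 4.7 estimates the Toeplitz terms. Lemma 4.11 estimates the last term, since $\Theta_K\le CK\sqrt\lambda$. ∎

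**Proof of Theorem 4.1.** Note that
$$\theta=\frac12+\frac1{4+2\kappa}=1-\frac{1+\kappa}{4+2\kappa}.$$
Take $K=\lfloor\lambda^{1/(4+2\kappa)}\rfloor$. Then $K\sqrt\lambda\le\lambda^\theta$, and (3.4) gives
$$R\le C\lambda K^{-1-\kappa}\omega(\lambda/2)\le C\lambda^\theta\omega(\lambda/2).$$

Let $s=M\lambda^\theta$. For $M$ large, the shift $C\sqrt\lambda$ in Theorem 4.2 is at most $s/(4k+2)$ for all $k<K$. Compare that theorem with (3.3) at $\lambda\pm s$, using monotonicity for all terms except $k=0$. We get
$$W(\lambda+s)-N(\lambda)\ge F(\lambda+s)-F(\lambda+s/2)-CR,$$
$$N(\lambda)-W(\lambda-s)\ge F(\lambda-s/2)-F(\lambda-s)-CR .$$
By (3.5), both right sides are at least $(cM-C)\lambda^\theta\omega(\lambda/2)$ for large $\lambda$, with $c,C$ independent of $M$. This is nonnegative if $M$ is large. ∎

**Proof of Corollary 4.3.** By (4.2), $F(\mu+h)-F(\mu-h)\le Ch\,\omega(\mu)$ for large $\mu$ and $0\le h\le\mu/4$. Theorem 4.2, (3.3) and (4.3) therefore give
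$$|N(\lambda)-W(\lambda)|\le C\lambda\,\omega(\lambda)\Big(\lambda^{-1/2}\sum_{k=1}^Kk^{-a}+K^{-1-a}\Big).$$
Take $K=\lfloor\lambda^{1/4}/\log\lambda\rfloor$ and recall that $W(\lambda)\asymp\lambda\,\omega(\lambda)$. ∎

### 4.5 Optimality

In each part we construct two potentials $A$ and $A^\sharp$ whose spectra are much closer than their Weyl terms. One of the two must then violate any better estimate.

Use geodesic polar coordinates $(r,\vartheta)$, so that $dm=\sinh r\,dr\,d\vartheta$. Let $A$ be a smooth potential with positive radial field $b(r)$. The potential $A^\sharp=A+\alpha(r)\sinh r\,d\vartheta$ satisfies
$$|A^\sharp-A|=|\alpha|,\qquad b^\sharp=b+\alpha'+\alpha\coth r .$$
Put $r_n=n!$ for $n\ge4$. Below, $\sigma\in\,]0,1[$ is a small parameter. The constants $C,c$ do not depend on $\sigma$, and $n\to\infty$ with $\sigma$ fixed.

**Proof of Theorem 4.4(i).**

*The fields.* Choose a smooth $\ell:[0,\infty[\,\to[0,1]$ which vanishes near $0$ and on each $[r_n-n,r_n]$, and equals $1$ on each $[r_n+1/n,\ r_{n+1}-n-2]$. Let
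$$b(r)=\exp\Big(C_0\int_0^r\ell\Big).$$
This field satisfies (3.1). On the annulus $r_n-n\le r\le r_n$ it has a constant value $b_n$, with $\log b_n\sim C_0r_n$. Set
$$K_n=\lfloor b_n^{1/(3+2\kappa)}\rfloor,\qquad\lambda_n=(2K_n+1)b_n,\qquad\epsilon_n=\sigma\lambda_n^{\theta-1}.$$
Then
$$b_n\asymp K_n^{3+2\kappa},\qquad\lambda_n^\theta\asymp K_n\sqrt{\lambda_n}\asymp K_n^{3+\kappa},\qquad b_n\epsilon_n^2\asymp\sigma^2K_n.\tag{4.19}$$

Take $\chi\in C_0^\infty(]-1,0[)$ with $0\le\chi\le1$ and $\chi=1$ on $[-3/4,-1/4]$. Put
$$\alpha(r)=\frac{C_0}2\sum_{n\ge n_0}b_n\epsilon_n^2\,\chi(r-r_n)\sin(r/\epsilon_n).$$
On the $n$-th annulus,
$$\frac{b^\sharp}{b_n}=1+\frac{C_0}2\epsilon_n\chi(r-r_n)\cos(r/\epsilon_n)+O(\epsilon_n^2),\qquad\frac{|\partial_rb^\sharp|}{b_n}\le\frac{C_0}2+O(\epsilon_n).$$
So $b^\sharp$ satisfies (3.1) with the same $C_0$, if $n_0$ is large.

*The spectra are close.* On the $m$-th annulus, $|\alpha|\le C\sigma^2K_m\le Cb_m^{1/3}$. For large $n$, $b_{n+1}$ exceeds any fixed power of $b_n$. Hence $|\alpha|\le C\sigma^2K_n+\lambda_n^{-1}\sqrt b$ everywhere. By (2.1) and the inequality $\int b|u|^2\le q_A(u)$,
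$$\sqrt{q_{A^\sharp}(u)}\le(1+\lambda_n^{-1})\sqrt{q_A(u)}+C\sigma^2K_n\|u\|.$$
Thus $N(\lambda)\le N^\sharp(\lambda+C\sigma^2\lambda_n^\theta)$ for $\lambda\le2\lambda_n$.

Suppose that both potentials satisfy (4.1) with constant $\sigma^2$ for all large $\lambda$. Then, for large $n$,
$$W(\lambda_n+1)\le W^\sharp(\lambda_n+s),\qquad s=C\sigma^2\lambda_n^\theta=o(b_n).\tag{4.20}$$

*The Weyl terms are not close.* We integrate $\mathcal N(\lambda_n+s,b^\sharp)-\mathcal N(\lambda_n+1,b)$ over three regions.

1. On the $n$-th annulus, the second term counts $K_n+1$ levels. The first counts at most $K_n+1$, because $s$ and $K_n|b^\sharp-b_n|$ are $o(b_n)$. Where $\chi(r-r_n)=1$ and $\cos(r/\epsilon_n)\ge1/2$, we have, for small $\sigma$,
$$(2K_n+1)b^\sharp\ge\lambda_n+c\sigma\lambda_n^\theta>\lambda_n+s,$$
so one level is lost. This set has area at least $ce^{r_n}$. The annulus therefore contributes at most $(-c+o(1))b_ne^{r_n}$.

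2. The rest of $\{r\le r_n+1/n\}$ has area $o(e^{r_n})$. The integrand there is $O(b_n)$, by (3.2).

3. For $r>r_n+1/n$, the integrand vanishes unless $b<3\lambda_n$. In that range $b^\sharp=b$, $\partial_rb=C_0b$, and $\sinh r\,dr\le Ce^{r_n}(b/b_n)^\kappa\,db/b$. The level $k$ contributes at most $Ce^{r_n}sK_n^\kappa(2k+1)^{-1-\kappa}$. By (4.19), the sum over $k$ is at most $C\sigma^2b_ne^{r_n}$.

The total is at most $(-c+C\sigma^2+o(1))b_ne^{r_n}$. For small $\sigma$ this contradicts (4.20). ∎

**Proof of Theorem 4.4(ii).** Let $b$ be smooth, positive, nondecreasing, constant near $0$, and equal to $e^{r/a}$ for $r\ge1$. Take $\chi\in C_0^\infty(]-1,1[)$ with $\chi'(0)>0$ and $|\chi''|\le1/(2a)$. Put
$$\lambda_n=b(r_n),\qquad\epsilon_n=\sigma\lambda_n^{-1/2},\qquad\alpha(r)=\sigma^2\sum_{n\ge n_0}\chi\big((r-r_n)/\epsilon_n\big).$$
For large $n_0$ we have $1/(3a)\le\partial_r\log b^\sharp\le2/a$ on $r\ge1$, and $b^\sharp/b\to1$ at infinity. So both fields satisfy the hypotheses of Corollary 4.3, with $\omega(\mu)\asymp\mu^a$ for large $\mu$.

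Since $b^\sharp(r_n)\ge\lambda_n(1+c\epsilon_n)$, the disc $\{b^\sharp<\lambda_n\}$ has radius at most $r_n-c\epsilon_n$. On $|r-r_n|<\epsilon_n$ both fields equal $\lambda_n(1+o(1))$, so only the lowest level is involved there. The earlier perturbations change $W(\lambda_n)$ by $O(\lambda_{n-1}^{1+a})$, by (3.2), and the later ones do not change it. Hence
$$W(\lambda_n)-W^\sharp(\lambda_n)\ge c\lambda_n\epsilon_ne^{r_n}=c\sigma\lambda_n^{a+1/2}.\tag{4.21}$$

On the other hand, (2.1) gives $N(\lambda_n-s)\le N^\sharp(\lambda_n)$ with $s=C\sigma^2\sqrt{\lambda_n}$. Summing over the levels as in region 3 above, and using (3.2) on $r\le1$, we find $W(\lambda_n)-W(\lambda_n-s)\le Cs\lambda_n^a$.

If both relative errors were $o(\lambda^{-1/2})$, the left side of (4.21) would be at most $(C\sigma^2+o(1))\lambda_n^{a+1/2}$. This is impossible for small $\sigma$. ∎

## APPENDIX

## A Constant magnetic field in a flat square

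Everything in this appendix is Euclidean. Let $H_S$ be the Dirichlet or Neumann magnetic Laplacian with constant field $\beta>0$ in a square $S$ of side $l$. Let $N_S$ be its counting function.

We use three standard facts.

- The spectral function of the Landau Hamiltonian on $\mathbb R^2$ equals $\mathcal N(\cdot,\beta)$ on the diagonal.
- The associated wave equations have propagation speed $1$.
- The modulus of the heat kernel of $H_S$ is at most the Neumann heat kernel of $S$ without field (the diamagnetic inequality, see [4]).

**Lemma A.1.** *If $\Lambda l^2\ge4$ and $\lambda\le\Lambda$, then, with an absolute constant $C$,*
$$\Big|N_S(\lambda)-\frac{l^2\lambda_+}{4\pi}\Big|\le C\Big(\beta l^2+l\sqrt\Lambda\,\log\big(l\sqrt\Lambda\big)\Big).$$

**Proof.** We adapt the argument used without field in [11]. We may assume $\lambda>0$. Fix $z\in S$, at distance $d$ from $\partial S$. Let $(\lambda_j,u_j)$ be the normalized eigenpairs of $H_S$. For $s\ge0$ put
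$$e(s)=\sum_{\lambda_j<s^2}|u_j(z)|^2,\qquad e_0(s)=\mathcal N(s^2,\beta),$$
and extend both as odd functions. The diamagnetic inequality at time $1/\Lambda$ gives
$$e(\sqrt\lambda)\le C\Lambda.\tag{A.1}$$

The Fourier transforms of $de$ and $de_0$ are twice the cosine wave kernels at $(z,z)$. They therefore agree on $]-d,d[$. Choose an even Schwartz function $k\ge0$ of integral $1$, positive on $[-1,1]$, whose Fourier transform is supported in $]-1,1[$. Put $k_d(s)=d\,k(ds)$. Then $e*k_d=e_0*k_d$, since both sides are odd and have the same derivative.

Let $\Phi(s)=\beta+|s|/d+d^{-2}$. It satisfies $\Phi(s+t/d)\le(1+|t|)\Phi(s)$. By (3.2), $e_0(s+1/d)-e_0(s)\le C\Phi(s)$. As $e$ is nondecreasing,
$$e(s+1/d)-e(s)\le\frac Cd\,(e*k_d)'(s)=\frac Cd\,(e_0*k_d)'(s)\le C\Phi(s).$$
These bounds on the increments give $|e-e*k_d|+|e_0-e_0*k_d|\le C\Phi$. With (3.2), we obtain
$$\Big|e(\sqrt\lambda)-\frac\lambda{4\pi}\Big|\le C\Big(\beta+\frac{\sqrt\Lambda}d+\frac1{d^2}\Big).\tag{A.2}$$
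Integrate over $z\in S$, using (A.1) where $d<\Lambda^{-1/2}$ and (A.2) elsewhere. ∎
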